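\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\wdt}{\mathit{wdt}}
\newcommand{\val}{\mathit{val}}

\begin{document}

\title{Perfect phylogenies, branchings, and Dilworth's theorem:\\ two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hujdurovi\'c, Husi\'c, Milani\v c, Rizzi, and Tomescu (ACM Trans.\ Algorithms, 2018) showed that splitting the rows of a binary matrix optimally into the rows of a perfect phylogeny is equivalent to finding an optimal branching in the containment digraph of the matrix. The equivalence holds whether one counts all rows or only distinct rows. We give a short, self-contained proof. Each row of a conflict-free split is a chain of sets, consecutive members of these chains form a branching, and each uncovered pair is found at the bottom of a chain. The proof turns a split into a branching in linear time, without the matrix multiplication used before. We also give a short proof of the same authors' weighted generalization of Dilworth's theorem, which does not assume Dilworth's theorem and yields a cubic algorithm.
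\end{abstract}

\section{Introduction}

In a \emph{perfect phylogeny}, a set of objects sits at the leaves of a rooted tree, and each binary character is acquired along one edge and inherited by everything below it. Recording which objects have which characters gives a binary matrix. A sample taken from a tumor, however, usually mixes several cell types, so the observed row is the bitwise OR of several rows of this matrix. Hajirasouliha and Raphael~\cite{HR} proposed to undo the mixing as economically as possible. Their model rests on the following two notions.

\begin{definition}
Two columns of a binary matrix are \emph{in conflict} if each of the patterns $(1,1)$, $(1,0)$, $(0,1)$ appears in them in some row. A matrix with no such pair of columns is \emph{conflict-free}.
\end{definition}

\begin{definition}
A \emph{row split} of $M\in\{0,1\}^{m\times n}$ is a matrix $M'\in\{0,1\}^{m'\times n}$, together with an assignment of each of its rows to one row of $M$, such that every row $r$ of $M$ is the bitwise OR of the rows assigned to it. These are the \emph{split rows} of $r$.
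\end{definition}

The conflict-free matrices are exactly those that come from perfect phylogenies (see~\cite{Gusfield}). Among the conflict-free row splits of $M$, let $\gamma(M)$ be the least number of rows and $\eta(M)$ the least number of distinct rows. Computing them is the \textsc{MinimumConflict-FreeRowSplit} (MCRS) problem and the \textsc{MinimumDistinctConflict-FreeRowSplit} (MDCRS) problem, respectively. Both are {\sf NP}-hard~\cite{HKMRT}.

The main theorem of Hujdurovi\'c, Husi\'c, Milani\v c, Rizzi, and Tomescu~\cite[Theorem~2.1]{HHMRT} recasts both problems in terms of branchings in an acyclic digraph. This formulation underlies their hardness results, as well as later work on integer programming~\cite{MIPUP}, parameterized algorithms~\cite{SW}, and instances of bounded width~\cite{BGM}.

\medskip
\noindent{\bf Our results and techniques.}
We reprove this theorem in full, including its algorithmic part.
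\begin{itemize}
\item The harder direction, from a split $M'$ to a branching, becomes a two-paragraph argument (Lemma~\ref{lem:to-branching}). We read each row of $M'$ as a chain and count the rows by the bottoms of their chains. If $M$ has $k$ distinct columns, the running time drops from $\bigO(mn+m'k^2+k^\omega)$ to $\bigO(mn+m'k)$. Here $\omega\ge 2$ is any exponent achievable for matrix multiplication.
\item Independently, we reprove the min-max theorem in the title of that paper~\cite[Theorem~3.3]{HHMRT} by inserting the vertices one at a time and applying an exchange step. On $n$ vertices this takes time $\bigO(n^3)$, compared with $\widetilde{\bigO}(n^{\omega+1})$.
\end{itemize}
No outside result is needed in the proofs, apart from textbook algorithms for sorting and transitive closure.

\medskip
\noindent{\bf Comparison with related work.}
The closest work is~\cite{HHMRT}, and we know of no essentially different proof of either theorem. The passage from a branching to a split (Lemma~\ref{lem:to-split}) is their construction, with a condensed verification. For the converse, they build a second containment digraph from $M'$, take its transitive reduction, and transfer it to $M$ to obtain a branching. They then form the split of this branching, match its rows entry by entry with rows of $M'$, and prove that the matching is injective. Repeated columns are handled by a further reduction. We arrive at the same branching without any of these steps: it is read off the rows, and the bounds follow by counting directly. Looking at consecutive ones in the rows of a matrix with sorted columns is an idea from Gusfield's perfect phylogeny test~\cite{Gusfield}. Here the columns of $M'$ are sorted by their supports in $M$.

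For the min-max theorem, we keep from~\cite{HHMRT} the induction on a vertex of least weight. Their inductive step cuts the order along a maximum antichain, applies Dilworth's theorem~\cite{Dilworth} to the lower part, and glues two partitions together. We replace this by the exchange step from the standard proof of the Gallai--Milgram theorem~\cite{GM} (see~\cite[Theorem~2.5.1]{Diestel}). That step is not new, but we include its short proof. Related operations on the ends of chains appear in the peeling algorithm of Daskalakis et al.~\cite{DKMRV} and in Zhang's recent proof of the unweighted theorem~\cite{Zhang}.

\medskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:branchings} proves the main theorem, Section~\ref{sec:dilworth} proves the min-max theorem, and Section~\ref{sec:conclusion} concludes.

\medskip
\noindent{\bf Remark on notation.}
Rows are labeled objects, so equal vectors may occur as different rows; \emph{distinct} rows or columns differ as vectors. As in~\cite{HHMRT}, the matrix $M$ has no zero row. The symbol $\subset$ denotes proper inclusion. Reading a matrix entry or comparing two weights takes constant time. Theorem numbers in~\cite{HHMRT} refer to the arXiv version.

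\section{From Branchings to Row Splits and Back}\label{sec:branchings}

The \emph{support} of a column of $M$ is the set of rows in which it has a $1$. Let $V$ be the set of all these supports. The \emph{containment digraph} $D_M$ has vertex set $V$ and an arc $(u,v)$ whenever $u\subset v$.

\begin{definition}
A \emph{branching} of $D_M$ is a set $B$ of arcs, no two of which leave the same vertex. A pair $(r,v)$ with $r\in v\in V$ is \emph{uncovered} if there is no arc $(u,v)\in B$ with $r\in u$. We write $U(B)$ for the set of uncovered pairs, and $I(B)$ for the set of vertices that occur in them, called the \emph{irreducible} vertices.
\end{definition}

Let $\beta(M)$ and $\zeta(M)$ be the minima of $|U(B)|$ and $|I(B)|$ over all branchings $B$ of $D_M$. The following is the main theorem of~\cite{HHMRT}, with a better time bound in its second part.

\begin{theorem}\label{thm:main}
Let $M\in\{0,1\}^{m\times n}$ have $k$ distinct columns.
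\begin{enumerate}
\item From a branching $B$ of $D_M$ one can compute, in time $\bigO(kmn)$, a conflict-free row split of $M$ having exactly $|U(B)|$ rows and exactly $|I(B)|$ distinct rows.
\item From a conflict-free row split $M'$ of $M$ having $m'$ rows and $d$ distinct rows one can compute, in time $\bigO(mn+m'k)$, a branching $B$ of $D_M$ with $|U(B)|\le m'$ and $|I(B)|\le d$.
\end{enumerate}
In particular, $\gamma(M)=\beta(M)$ and $\eta(M)=\zeta(M)$.
\end{theorem}

We prove one lemma for each direction and then check the running times. Both lemmas allow repeated columns.

\begin{definition}[\cite{HHMRT}]
Given a branching $B$ and a vertex $v$, let $B^+(v)$ be the path that starts at $v$ and follows arcs of $B$ for as long as possible. The \emph{$B$-split} $M^B$ has one row for each $(r,v)\in U(B)$. This row is assigned to $r$, and its ones are in the columns whose support in $M$ lies on $B^+(v)$.
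\end{definition}

\begin{lemma}\label{lem:to-split}
The matrix $M^B$ is a conflict-free row split of $M$ with $|U(B)|$ rows and $|I(B)|$ distinct rows.
\end{lemma}

\begin{proof}
The smallest set on $B^+(v)$ is $v$. Hence two rows of $M^B$ are equal exactly when their pairs have the same vertex, which gives both counts.

To see that $M^B$ is a row split, we check that $r\in w$ if and only if $w$ lies on $B^+(v)$ for some $(r,v)\in U(B)$. If it does, then $r\in v\subseteq w$. Conversely, if $r\in w$, walk backwards from $w$ along arcs of $B$, through sets containing $r$, for as long as possible. The walk stops at a vertex $v$ with $(r,v)\in U(B)$.

Finally, suppose that two columns, with supports $u$ and $w$ in $M$, show the pattern $(1,1)$ in $M^B$. Then $u$ and $w$ lie on a common path of $B$, say with $u$ no later than $w$. Every path $B^+(v)$ through $u$ therefore passes through $w$, so the pattern $(1,0)$ does not occur.
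\end{proof}

For the converse, let $M'$ be a conflict-free row split of $M$. For each $v\in V$, fix the index $j_v$ of one column of $M$ with support $v$. For each row $s$ of $M'$, put
\[
C_s=\{v\in V : M'_{s,j_v}=1\}.
\]
By the definition of a row split,
\begin{equation}\label{eq:split}
r\in v \quad\Longleftrightarrow\quad v\in C_s \text{ for some split row $s$ of $r$}.
\end{equation}

\begin{lemma}\label{lem:to-branching}
Each $C_s$ is a chain under inclusion. The pairs $(u,w)$ such that $w$ immediately follows $u$ in some $C_s$ form a branching $B$ of $D_M$. Moreover, $M'$ has at least $|U(B)|$ rows and at least $|I(B)|$ distinct rows.
\end{lemma}

\begin{proof}
Take two different members of $C_s$. Their columns in $M'$ show the pattern $(1,1)$, and so they miss $(1,0)$ or $(0,1)$. We can therefore name the two members $u$ and $w$ in such a way that
\begin{equation}\label{eq:forces}
\text{every $C_t$ containing $u$ also contains $w$.}
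\end{equation}
By~\eqref{eq:split}, this implies $u\subset w$. Thus $C_s$ is a chain, and~\eqref{eq:forces} holds for any two of its members $u\subset w$. It follows that all the chains $C_s$ containing $u$ agree above $u$, so $B$ is a branching.

Now let $(r,v)\in U(B)$. By~\eqref{eq:split}, some split row $s$ of $r$ has $v\in C_s$. If $v$ had an immediate predecessor $u$ in $C_s$, we would have $(u,v)\in B$ and, by~\eqref{eq:split}, $r\in u$, contrary to $(r,v)\in U(B)$. Hence $v=\min C_s$. So the row $s$ determines the pair $(r,v)$, and its entries alone determine $v$. Different uncovered pairs thus give different rows of $M'$, and different irreducible vertices give distinct rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the two lemmas, only the running times remain. Radix sorting the columns of $M$ groups them by support, which gives $V$ and the indices $j_v$. We then bucket sort $V$ by cardinality. All this takes time $\bigO(mn)$.

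In part~1, $B$ has at most $k$ arcs, so $U(B)$ can be found in time $\bigO(km)$. Each of the at most $km$ rows of $M^B$ is then written in time $\bigO(n)$.

In part~2, reading the entries $M'_{s,j_v}$ in order of nondecreasing $|v|$ lists the chain $C_s$ from bottom to top. One pass over the rows, in time $\bigO(m'k)$, therefore records all arcs of $B$.

Part~1 gives $\gamma(M)\le\beta(M)$ and $\eta(M)\le\zeta(M)$, and part~2 gives the reverse inequalities.
\end{proof}

\begin{remark}
The structural statement of~\cite[Lemma~2.3]{HHMRT} also follows, although we did not need it. Since the chains containing a vertex agree above it, each nonempty $C_s$ is the vertex set of $B^+(\min C_s)$. So if $M$ has no repeated columns, the rows selected in the proof of Lemma~\ref{lem:to-branching} form a copy of $M^B$ inside $M'$.
\end{remark}

\section{The Weighted Generalization of Dilworth's Theorem}\label{sec:dilworth}

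Let $D=(V,A)$ now be any acyclic digraph, with $n$ vertices. Write $u<v$ if $u\ne v$ and $D$ has a directed path from $u$ to $v$. Chains and antichains refer to this partial order, also within subsets of $V$. The \emph{top} of a nonempty chain is its largest element, and $\wdt(D)$ is the largest size of an antichain.

Let $f$ assign a nonnegative integer weight to each vertex. We assume that $f$ is \emph{monotone}, that is, $f(u)\le f(v)$ for every arc $(u,v)$. The \emph{price} of a chain is the largest weight in it, which is the weight of its top. The price $\Pi(P)$ of a partition $P$ into chains is the sum of the prices of its chains. The \emph{value} $\val(N)$ of an antichain $N$ is the smallest weight in it. A \emph{tower} is a sequence $T=(N_1,\dots,N_{\wdt(D)})$ of antichains with $|N_i|=i$, and $\val(T)=\sum_i\val(N_i)$.

We start with the easy inequality, which is~\cite[Lemma~3.2]{HHMRT}.

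\begin{lemma}\label{lem:weak}
Every chain partition $P$ of $V$ and every tower $T$ satisfy $\Pi(P)\ge\val(T)$.
\end{lemma}

\begin{proof}
The antichain $N_i$ meets $i$ different chains of $P$, each of price at least $\val(N_i)$. So the $i$th most expensive chain has price at least $\val(N_i)$. Sum over $i$.
\end{proof}

Next comes the Gallai--Milgram exchange step, which involves no weights.

\begin{lemma}\label{lem:exchange}
Let $P$ be a partition of $X\subseteq V$ into $p\ge1$ chains. Then $X$ has an antichain of size $p$, or a partition into $p-1$ chains all of whose tops are tops of $P$. Given the matrix of the order, one of the two can be found in time $\bigO(|X|^2)$.
\end{lemma}

\begin{proof}
We use induction on $|X|$. If the tops of $P$ form an antichain, we are done, so let $a<b$ be two tops. If $b$ is alone in its chain, move it to the chain of $a$. Otherwise delete $b$, so that its predecessor $c$ in that chain becomes a top, and apply induction. If this yields an antichain of size $p$, we are done. If not, it yields $p-1$ chains that retain all but one of the $p$ tops, and hence retain $c$ or $a$. Put $b$ above $c$ if $c$ is still a top, and above $a$ otherwise. Now $c$ is not a top, so every top is a top of $P$.

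The recursion has at most $|X|$ levels, each costing $\bigO(|X|)$ apart from the search for $a<b$. For that search, keep a stack of the comparable pairs of tops. Push the pairs involving a vertex when it becomes a top, and discard any popped pair that contains a deleted vertex. On the way down the recursion a top remains a top until it is deleted, so each pair is pushed at most once. The total time is $\bigO(|X|^2)$.
\end{proof}

\begin{theorem}\label{thm:minmax}
For every acyclic digraph $D$ with a monotone weight function $f$, there are a partition $P$ of $V$ into $\wdt(D)$ chains and a tower $T$ with $\Pi(P)=\val(T)$. They can be computed in time $\bigO(n^3)$.
\end{theorem}

\begin{proof}
Insert the vertices into an initially empty set $X$ in order of nonincreasing weight. We maintain a partition $P$ of $X$ into some number $p$ of chains, and antichains $N_1,\dots,N_p$ with $|N_i|=i$, such that
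\begin{equation}\label{eq:invariant}
\Pi(P)\le\val(N_1)+\dots+\val(N_p).
\end{equation}
Initially $p=0$. To insert $v$, add the chain $\{v\}$ to $P$. This raises the left side of~\eqref{eq:invariant} by $f(v)$, which is now the least weight in $X$. Apply Lemma~\ref{lem:exchange} to the resulting $p+1$ chains. If it returns an antichain of size $p+1$, call it $N_{p+1}$; the right side rises by at least $f(v)$. If it returns $p$ chains, take them as the new $P$; one top is lost, so the left side falls by at least $f(v)$. Either way the invariant is restored.

At the end, $V$ is covered by $p$ chains and contains an antichain of size $p$, so $p=\wdt(D)$. Thus $T=(N_1,\dots,N_p)$ is a tower, and Lemma~\ref{lem:weak} turns~\eqref{eq:invariant} into an equality. Computing the transitive closure and applying Lemma~\ref{lem:exchange} $n$ times takes time $\bigO(n^3)$.
\end{proof}

By Lemma~\ref{lem:weak}, this partition has minimum price as well as minimum size. Taking $f\equiv1$ gives Dilworth's theorem.

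\section{Conclusion}\label{sec:conclusion}

Both proofs follow one end of each chain. The bottoms of the rows of a split account for all uncovered pairs, and the tops of a chain partition account for its price. Theorems~\ref{thm:main} and~\ref{thm:minmax} can replace their counterparts wherever those are used in~\cite{HHMRT}, with no loss in running time. We have not revisited the hardness and approximation results of that paper.

\begin{thebibliography}{99}

\bibitem{BGM}
N.~Baghirova, E.~Galby, and M.~Milani\v c.
Perfect phylogenies via the Minimum Uncovering Branching problem: efficiently solvable cases.
arXiv:2506.18578, 2025.

\bibitem{DKMRV}
C.~Daskalakis, R.~M. Karp, E.~Mossel, S.~Riesenfeld, and E.~Verbin.
Sorting and selection in posets.
In \emph{Proc.\ SODA}, 2009.

\bibitem{Diestel}
R.~Diestel.
\emph{Graph Theory}, 5th edition. Springer, 2017.

\bibitem{Dilworth}
R.~P. Dilworth.
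A decomposition theorem for partially ordered sets.
\emph{Ann.\ of Math.}, 51:161--166, 1950.

\bibitem{GM}
T.~Gallai and A.~N. Milgram.
Verallgemeinerung eines graphentheoretischen Satzes von R\'edei.
\emph{Acta Sci.\ Math.\ (Szeged)}, 21:181--186, 1960.

\bibitem{Gusfield}
D.~Gusfield.
Efficient algorithms for inferring evolutionary trees.
\emph{Networks}, 21:19--28, 1991.

\bibitem{HR}
I.~Hajirasouliha and B.~J. Raphael.
Reconstructing mutational history in multiply sampled tumors using perfect phylogeny mixtures.
In \emph{Proc.\ WABI}, 2014.

\bibitem{HHMRT}
A.~Hujdurovi\'c, E.~Husi\'c, M.~Milani\v c, R.~Rizzi, and A.~I. Tomescu.
Perfect phylogenies via branchings in acyclic digraphs and a generalization of Dilworth's theorem.
\emph{ACM Trans.\ Algorithms}, 14(2):20, 2018. arXiv:1701.05492.

\bibitem{HKMRT}
A.~Hujdurovi\'c, U.~Ka\v car, M.~Milani\v c, B.~Ries, and A.~I. Tomescu.
Complexity and algorithms for finding a perfect phylogeny from mixed tumor samples.
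\emph{IEEE/ACM Trans.\ Comput.\ Biol.\ Bioinform.}, 15(1):96--108, 2018.

\bibitem{MIPUP}
E.~Husi\'c, X.~Li, A.~Hujdurovi\'c, M.~Mehine, R.~Rizzi, V.~M\"akinen, M.~Milani\v c, and A.~I. Tomescu.
MIPUP: minimum perfect unmixed phylogenies for multi-sampled tumors via branchings and ILP.
\emph{Bioinformatics}, 35(5):769--777, 2019.

\bibitem{SW}
W.-H. Sheu and B.-F. Wang.
Parameterized complexity for finding a perfect phylogeny from mixed tumor samples.
\emph{SIAM J.\ Discrete Math.}, 37, 2023.

\bibitem{Zhang}
T.~Zhang.
An alternative proof of Dilworth's theorem via local chain merges.
arXiv:2606.06513, 2026.

\end{thebibliography}

\end{document}
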